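\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Dt}{\mathrm D_t}

\title{Global Solutions with Dry Regions for Large Radial Data\\
in Marche's Viscous Shallow Water Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marche's viscous shallow water equations have a unique global radial
solution when a finite volume of water is released on a dry bed. The data
may be arbitrarily large, and the bottom need not be flat. The initial depth
may jump at the shoreline, as in the circular dam break, or vanish there to
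any prescribed order. The solution is smooth in the wet region, its velocity
is Lipschitz up to the moving shoreline, the order of vanishing is
preserved, and no dry spot appears at the center. Global existence and
uniqueness also hold in the plane with vacuum at infinity. The viscous stress
contains the positive second viscosity of the physical model, so it does not
satisfy the Bresch--Desjardins relation. The main step is a linear bound on
the inward velocity, obtained before the depth is known to be bounded.
\end{abstract}

\section{Introduction}\label{sec:intro}

A thin layer of viscous fluid with depth $\rho$ and mean horizontal velocity
$U$, lying on a bottom of height $h$, is described by
\begin{equation}\label{eq:system}
\begin{cases}
\rho_t+\diver(\rho U)=0,\\
\rho(U_t+U\cdot\nabla U)+g\rho\nabla(\rho+h)=\diver(\rho\,\mathcal S(U)),
\end{cases}
\qquad \mathcal S(U)=2aDU+b(\diver U)I .
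\end{equation}
Here $x\in\R^2$, $g>0$, and $DU$ is the symmetric part of $\nabla U$. We
assume $a>0$ and $b>0$. The derivation from the free-surface Navier--Stokes
equations gives $b=2a$; see Marche~\cite{Marche} and Bresch and
Noble~\cite{BN}. Multiplying time, velocity, depth and bottom by suitable
constants, we may take
\[
g=1,\qquad 2a=1-\beta,\qquad b=\beta,\qquad 0<\beta<1 .
\]
Marche's model is the case $\beta=1/2$.

Most large-data results for \eqref{eq:system} concern $b=0$, where the
entropy of Bresch and Desjardins~\cite{BD} (BD) controls the gradient of the
depth. For $b=0$ and positive radial data on a disk, Huang, Meng, and
Zhang~\cite{HMZ} proved global classical solvability. Huang, Lei, and
Meng~\cite{HLM} added swirl. Dry regions have also been treated under the BD
relation. Guo, Li, and Xin~\cite{GLX} constructed radial weak solutions with
a stress-free boundary. Chen, Zhang, and Zhu obtained global regular radial
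solutions with vacuum at infinity~\cite{CZZ1} and with a vacuum free
boundary~\cite{CZZ2}.

Less is known for the physical stress. Li, Pan, and Zhu~\cite{LPZ} proved
local well-posedness with vacuum at infinity. Recently K.~Li~\cite{Li} proved
global strong solvability and convergence to equilibrium for large radial
data, for a family of viscosities that includes Marche's. There the bottom is
flat and the depth is bounded away from zero. Initially dry regions and
vacuum at infinity are listed in \cite{Li} as open problems. We solve both
for \eqref{eq:system} when the wet region is a disk or the plane.

Throughout the paper $h$ is smooth and radial, and $\nabla h$, $\nabla^2h$
are bounded. We consider radial flows without swirl,
\[
\rho=\rho(t,r),\qquad U=u(t,r)\,x/r,\qquad r=|x|.
\]
The initial wet region is $B_{R_0}$, where $0<R_0\le\infty$. The data
$(\rho_0,U_0)$ are radial and smooth in the open set $B_{R_0}$, with
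$\rho_0>0$ there and $U_0\in W^{1,\infty}(B_{R_0})$. The particle starting at
radius $\xi$ has radius $r(t,\xi)$, where $r_t=u(t,r)$. The shoreline is at
$R(t)=r(t,R_0)$, with $R\equiv\infty$ if $R_0=\infty$.

By a \emph{Lipschitz solution} on $[0,T]$ we mean a radial pair $(\rho,U)$
with the following properties. The velocity is bounded and continuous on
$\{|x|\le R(t)\}$, and Lipschitz in $x$ uniformly in $t$. The depth is zero
for $|x|>R(t)$, and
\begin{equation}\label{eq:mass}
\rho(t,r(t,\xi))=\frac{\rho_0(\xi)\,\xi}{r\,r_\xi}.
\end{equation}
Finally, for every $\Phi\in C_c^\infty([0,T)\times\R^2;\R^2)$,
\begin{equation}\label{eq:weak}
\iint\Bigl[\rho U\cdot(\Phi_t+U\cdot\nabla\Phi)+\tfrac12\rho^2\diver\Phi
-\rho\nabla h\cdot\Phi-\rho\,\mathcal S(U):\nabla\Phi\Bigr]\dd x\dd t
+\int\rho_0U_0\cdot\Phi(0)\dd x=0 .
\end{equation}
Since $\Phi$ need not vanish at the shoreline, \eqref{eq:weak} includes the
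condition that the total stress is zero there.

\begin{theorem}[The moving shoreline]\label{thm:shore}
Let $R_0<\infty$ and $d(\xi)=R_0-\xi$. Suppose that, for some $k\ge0$ and
$C_0\ge1$,
\begin{equation}\label{eq:dataS}
C_0^{-1}d^{\,k}\le\rho_0\le C_0d^{\,k},\qquad
-C_0/d\le(\log\rho_0)'\le C_0 .
\end{equation}
Then \eqref{eq:system} has a Lipschitz solution for all $t\ge0$, and it is
unique in this class. It is smooth in $\{t\ge0,\ |x|<R(t)\}$. For every
$T<\infty$ there is $C_T$ such that, for $0\le t\le T$ and $|x|<R(t)$,
\begin{equation}\label{eq:mainS}
|U|+|\nabla U|\le C_T,\qquad
C_T^{-1}(R(t)-|x|)^k\le\rho(t,x)\le C_T(R(t)-|x|)^k .
\end{equation}
\end{theorem}

\begin{theorem}[Vacuum at infinity]\label{thm:plane}
Let $R_0=\infty$, $\rho_0\in L^1(\R^2)$ and
$\nabla\log\rho_0\in L^\infty(\R^2)$. Then \eqref{eq:system} has a Lipschitz
solution for all $t\ge0$, and it is unique in this class. It is smooth and has
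positive depth. For $0\le t\le T<\infty$,
\begin{equation}\label{eq:mainF}
|U|+|\nabla U|+|\nabla\log\rho|\le C_T,\qquad
C_T^{-1}\rho_0(\xi)\le\rho(t,r(t,\xi))\le C_T\rho_0(\xi).
\end{equation}
\end{theorem}

\begin{remark}[Admissible data]
Neither theorem has a smallness or compatibility condition. The circular dam
break on a dry bed, with $\rho_0$ constant and $U_0=0$, is the case $k=0$ of
Theorem~\ref{thm:shore}. A parabolic cap, which has a finite contact angle,
is the case $k=1$. Theorem~\ref{thm:plane} allows algebraic and exponential
tails. To our knowledge, these are the first global large-data results for
regular solutions of Marche's two-dimensional model with vacuum.
\end{remark}

\begin{remark}[What is not proved]
The two principal questions left by \cite{Li} are regularity without symmetry
and regularity for viscosity exponents below $1/2$, including constant
viscosity. This paper falls short of both. It also does not treat swirl, an
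initially dry center, the other viscosity and pressure laws of \cite{Li}, or
the limit $t\to\infty$. At the shoreline we prove Lipschitz regularity only,
which is less than \cite{CZZ2} obtains when $b=0$.
\end{remark}

The proof runs as follows. Put $\Dt=\partial_t+u\partial_r$, $y=u/r$,
$q=(\log\rho)_r$ and $\mathcal Lu=u_{rr}+u_r/r-u/r^2$. The radial equations
are
\begin{equation}\label{eq:radial}
\Dt\rho=-\rho(u_r+y),\qquad
\Dt u=\mathcal Lu+q\,(u_r+\beta y-\rho)-h' .
\end{equation}
Three tools come from \cite{Li}: the weight $r^{-\beta}$ for the effective
velocity $w=u+q$, a primitive that bounds $r^{1-\beta}\rho$, and comparison
of $u$ with $r^{\pm\beta}$. The primitive goes back to the one-dimensional
representation formula of Kazhikhov and Shelukhin~\cite{KS}.

In \cite{Li}, for $b>0$, the upper bound for the depth is derived from a
weighted energy containing $\int\rho q^2r^{1-2\beta}\dd r$. This integral is
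infinite at a shoreline with $0<k\le1$. We use no integral of $q$. The upper
bound $w\le Cr^\beta$ is insensitive to the shoreline, and we show that it
already implies $u\ge-Cr$. The barrier for this step resembles one used in
\cite{Li} at zero bulk viscosity, but here it is applied while the depth may
still be unbounded. The linear bound controls the total variation in time of
$\log r(t,\xi)$. This gives the missing lower bound for $w$, and then the
upper bound for $\rho$.

At the shoreline, interior estimates give only $|\nabla U|\le C/d$. We remove
the factor $1/d$ by comparing a weighted stress with a concave function of
the mass outside a given circle. The equation for this stress has a quadratic
source, which diffusion dominates in a thin enough layer.

Section~\ref{sec:prelim} introduces the approximate problems and the basic
identities. Section~\ref{sec:center} treats the center, and
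Sections~\ref{sec:shore} and~\ref{sec:plane} prove existence in the two
theorems. Local solvability of the approximate problems and uniqueness are
proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Approximation by flows of positive depth}

Set $\xi_1=\min\{1,R_0/4\}$. For $3\xi_1\le L<R_0$ we restrict the data to
$B_L$ and solve \eqref{eq:radial} with
\begin{equation}\label{eq:bc}
R(0)=L,\qquad R'=u(t,R),\qquad u_r+\beta y=\rho/2\quad\text{at }r=R(t).
\end{equation}
The last condition is the stress-free condition divided by $\rho$. To satisfy
it initially, replace $u_0$ by $u_0+c_L\delta\chi((\xi-L)/\delta)$. Here
$\chi$ is smooth, supported in $(-1,1)$, with $\chi(0)=0$ and $\chi'(0)=1$.
We take $\delta=R_0-L$ if $R_0<\infty$, and $\delta=1$ otherwise. The
required constants $c_L$ are bounded, so the modified velocities are bounded
in $W^{1,\infty}$.

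Since $w$ is the radial component of $W=U+\nabla\log\rho$, the equations can
also be written in vector form. From
$\Dt q=-\mathcal Lu-u_rq$ and \eqref{eq:radial} we obtain
\begin{align}
U_t-\Delta U&=-U\cdot\nabla U+(u_r+\beta y-\rho)(W-U)-\nabla h,\label{eq:U}\\
\Dt W&=(\beta y-\rho)(W-U)-\nabla h .\label{eq:W}
\end{align}

\begin{proposition}\label{prop:local}
Problem \eqref{eq:radial}, \eqref{eq:bc} has a radial solution on an interval
$[0,T_*)$. On compact time intervals $U\in W^{2,1}_{16}$, and $\log\rho$ and
$\nabla\log\rho$ are continuous up to the boundary. If $T_*<\infty$, then
$R+R^{-1}+\|U\|_{L^\infty}+\|\log\rho\|_{W^{1,\infty}}$ is unbounded on
$[0,T_*)$.
\end{proposition}

In particular $\nabla U$ is continuous up to the boundary and H\"older
continuous in $x$ with exponent $3/4$.

Fix $T<\infty$. All estimates below are for $t\le T$ and $t<T_*$. The
constants $c,C>0$ depend on $T$, $\beta$, $h$ and the data, but not on $L$ or
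$T_*$. We write $f\asymp g$ if $cg\le f\le Cg$. Under the hypotheses of
either theorem,
\begin{equation}\label{eq:init}
|u_0|+(q_0)_++|h'|\le Cr^\beta,\qquad r^{1-\beta}\rho_0\le C,\qquad
\int_0^L\rho_0\,(r+r^{-\beta})\dd r\le C .
\end{equation}
Near the center this follows from smoothness. At infinity we use
\begin{equation}\label{eq:tail}
r\rho_0(r)\le C\int_r^{r+1}\rho_0\,s\dd s\le C ,
\end{equation}
which holds because $q_0$ is bounded.

\subsection{Interior regularity}

We use the standard $L^p$ and Schauder estimates for the heat
equation~\cite{LSU,Krylov}, and the following local gradient estimate.
Suppose that $|F|\le K$ and $|F_t-\Delta F|\le K(1+|\nabla F|)$ in the part
of a unit parabolic cylinder where $t>0$. If the cylinder meets $t=0$,
suppose also that $|\nabla F(0)|\le K$ there. Then
\begin{equation}\label{eq:grad}
|\nabla F|\le C(K)\quad\text{in the cylinder of half the size.}
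\end{equation}

\begin{lemma}\label{lem:smooth}
Suppose that $U$, $\nabla U$, $\log\rho$ and $\nabla\log\rho$ are bounded on
the material disk $\{\xi\le\xi_2\}$. Then $(\rho,U)$ is smooth on every
smaller material disk. Its derivatives are bounded there in terms of the
assumed bounds and the data on $\{\xi\le\xi_2\}$.
\end{lemma}

\begin{proof}
The $L^p$ estimate for \eqref{eq:U} gives $U\in L^\infty_tC^{1,1/2}_x$ on a
smaller material disk. Suppose $U\in L^\infty_tC^{j+1,1/2}_x$ there. Then the
flow has the same regularity, and
$y(x)=\int_0^1s\,(\diver U)(sx)\dd s$ belongs to $L^\infty_tC^{j,1/2}_x$.
Integration along the flow puts $\rho$ in this space, and then $W$ by
\eqref{eq:W}. Schauder's estimate in the space variables for \eqref{eq:U}
gives $U\in L^\infty_tC^{j+2,1/2}_x$ on a slightly smaller disk. Time
derivatives are read off from the equations.
\end{proof}

The approximate solutions are therefore smooth in $\{|x|<R(t)\}$.

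\subsection{Energy and effective velocity}

Let $m=\int_0^r\rho s\dd s$ be the mass coordinate, so that $\Dt m=0$ and
$\dd m=\rho r\dd r$. Its value at the boundary is denoted by $M_L$. For
functions of $(t,m)$ or $(t,\xi)$, a subscript $t$ means $\Dt$. Testing the
momentum equation with $u$ gives
\[
\frac{\dd}{\dd t}\int\frac{u^2+\rho}2\dd m+\mathscr D=-\int h'u\dd m,\qquad
\mathscr D=\int(u_r^2+2\beta u_ry+y^2)\dd m\ge(1-\beta)\int y^2\dd m .
\]
By Gronwall's inequality,
\begin{equation}\label{eq:energy}
\int(u^2+\rho)\dd m+\int_0^t\mathscr D\le C,\qquad R(t)\ge c .
\end{equation}
The bound for $R$ follows from $M_L^2\le\frac12R^2\int\rho\dd m$.

As in \cite{Li}, set
\[
V=r^{1-\beta}\rho,\qquad Z=r^{-\beta}w .
\]
The continuity equation and \eqref{eq:W} give
\begin{align}
\Dt V&=-V(u_r+\beta y),\label{eq:V}\\
\Dt Z+\rho Z&=\rho r^{-\beta}u-\beta r^{-1-\beta}u^2-r^{-\beta}h' .\label{eq:Z}
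\end{align}

\subsection{A weighted bound for the depth}

Define
\[
H=V-\int_r^R\rho u\,s^{1-\beta}\dd s+(1-\beta)\int_r^R\rho s^{-\beta}\dd s,
\qquad
Q=\frac{r^{1-\beta}\rho^2}2+\frac{1-\beta}2\int_r^R\rho^2s^{-\beta}\dd s .
\]
Direct differentiation gives $H_m=Z$ and $Q_m=r^{-\beta}\rho_r$. Thus
\eqref{eq:Z} reads
\[
(H_t+Q)_m=-\beta r^{-1-\beta}u^2-r^{-\beta}h'.
\]
At $m=M_L$ we have $H_t+Q=0$, by \eqref{eq:V} and \eqref{eq:bc}. Hence
\begin{equation}\label{eq:H}
H_t+Q=\int_m^{M_L}\bigl(\beta r^{-1-\beta}u^2+r^{-\beta}h'\bigr)\dd m .
\end{equation}

\begin{lemma}\label{lem:weighted}
We have $V\le C$ and $Z\le C$.
\end{lemma}

\begin{proof}
Since $r^{-1-\beta}\le r^{-2}+1$, the right side of \eqref{eq:H} is at most
$C(1+\mathscr D)$. As $Q\ge0$, \eqref{eq:init} and \eqref{eq:energy} give
$H\le C$. Let $J=\int_r^R\rho s^{-\beta}\dd s$. Using
$s^{1-2\beta}\le s^{-\beta}+s$ and \eqref{eq:energy},
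\[
\Bigl|\int_r^R\rho u\,s^{1-\beta}\dd s\Bigr|\le C(J+M_L)^{1/2}\le(1-\beta)J+C .
\]
Therefore $V\le H+C\le C$. Maximizing the right side of \eqref{eq:Z} over $u$
gives
\[
\Dt Z+\rho Z\le\frac{\rho V}{4\beta}+C\le C\rho+C .
\]
Integration along each trajectory gives $Z\le C$.
\end{proof}

\section{A priori estimates at the center}\label{sec:center}

For a function $f(t,r)$, put
\[
\mathscr P[f]=f_t+ff_r-\mathcal Lf-(w-f)(f_r+\beta f/r-\rho)+h' .
\]
Suppose that $u$ touches $f$ for the first time at a point with $t>0$ and
$r>0$. By \eqref{eq:radial} and \eqref{eq:bc}, the following inequalities
hold at that point:
\begin{equation}\label{eq:contact}
\begin{array}{lll}
\text{if $f$ lies above $u$:}&\mathscr P[f]\le0\ \text{ when }r<R,
 &f_r+\beta f/r\le\rho/2\ \text{ when }r=R;\\[2pt]
\text{if $f$ lies below $u$:}&\mathscr P[f]\ge0\ \text{ when }r<R,
 &f_r+\beta f/r\ge\rho/2\ \text{ when }r=R.
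\end{array}
\end{equation}

\subsection{Comparison with powers of the radius}

\begin{lemma}\label{lem:powers}
We have $-C(r^{-\beta}+r^\beta)\le u\le Cr^\beta$.
\end{lemma}

\begin{proof}
On compact subintervals of $[0,T_*)$ we have $u=O(r)$. Hence neither barrier
below can be touched near $r=0$.

For the upper bound take $f=Br^\beta$ with $B=B_0+B_1t$. Then
\[
\mathscr P[f]=B_1r^\beta+h'+\beta B^2r^{2\beta-1}+(1-\beta^2)Br^{\beta-2}
+(B-Z)(2\beta B-V)r^{2\beta-1}.
\]
By \eqref{eq:init} and Lemma~\ref{lem:weighted}, we can choose $B_0,B_1$ so
that $\mathscr P[f]>0$, $f>u_0$, and
$f_r+\beta f/r=2\beta Br^{\beta-1}>\rho/2$. By \eqref{eq:contact} there is no
contact.

For the lower bound take $f=-Ar^{-\beta}-\kappa r^\beta$ with
$\kappa=\kappa_0e^{3t}$. Choose $\kappa_0\ge1$ so that
$|u_0|+|h'|\le\kappa_0r^\beta$. We have
\[
f_r+\beta f/r=-2\beta\kappa r^{\beta-1}<0,\qquad
ff_r=\beta\kappa^2r^{2\beta-1}-\beta A^2r^{-2\beta-1},\qquad \mathcal Lf>0 .
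\]
The first relation excludes a contact at $r=R$. Lemma~\ref{lem:weighted} and
Young's inequality give
\[
(w-f)(2\beta\kappa r^{\beta-1}+\rho)\le C\kappa^2r^{2\beta-1}+C\kappa Ar^{-1}
\le C\kappa^2r^{2\beta-1}+\tfrac\beta2A^2r^{-2\beta-1},
\]
with $C$ independent of $A$. Consequently
\[
\mathscr P[f]\le-2\kappa r^\beta-\tfrac\beta2A^2r^{-2\beta-1}+C\kappa^2r^{2\beta-1}.
\]
The first term dominates the last when $r^{1-\beta}\ge C\kappa(T)$. For
smaller $r$ the second term does so once $A$ is large. Thus
$\mathscr P[f]<0$, and there is no contact.
\end{proof}

It follows that $q=w-u\le C(r^{-\beta}+r^\beta)$, which is integrable at the
center. For every fixed $R_1$ we obtain
\begin{equation}\label{eq:mono}
\rho(t,r')\le C(R_1)\,\rho(t,r),\qquad 0\le r\le r'\le\min\{R_1,R(t)\}.
\end{equation}

\subsection{A linear bound for the inward velocity}

\begin{lemma}\label{lem:linear}
We have $u\ge-Cr$.
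\end{lemma}

\begin{proof}
Let $\varepsilon=\min\{\beta,(1-\beta)/2\}$. Take $r_1<1$ smaller than the
lower bound for $R$ in \eqref{eq:energy}. On $[0,r_1]$ set
\[
f=-Br\Bigl(1-\tfrac12(r/r_1)^\varepsilon\Bigr),\qquad B\ge1 .
\]
Then
\[
-Br\le f\le-Br/2,\qquad -B\le f_r\le0,\qquad
\mathcal Lf\ge\varepsilon Br^{\varepsilon-1}.
\]
At a point where $u=f$, Lemma~\ref{lem:powers} gives the additional bound
$|f|\le Cr^{-\beta}$, whose constant does not depend on $B$. At such a point
$ff_r\le CBr^{-\beta}$. By Lemma~\ref{lem:weighted},
\[
-(w-f)(f_r+\beta f/r-\rho)\le(Cr^\beta+|f|)(2B+\rho)
\le CBr^{-\beta}+Cr^{\beta-1}(r^\beta+Br).
\]
Therefore
\[
\mathscr P[f]\le-\varepsilon Br^{\varepsilon-1}+CBr^{-\beta}+Cr^{2\beta-1},
\]
with $C$ independent of $B$ and $r_1$. Since $\varepsilon<1-\beta$ and
$\varepsilon<2\beta$, we can fix $r_1$ so that the right side is negative on
$(0,r_1]$ for every $B\ge1$. Next choose $B$ so large that $u_0/r>-B/2$ and,
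by Lemma~\ref{lem:powers}, $u(t,r_1)>f(r_1)$.

The function $y-f/r$ is continuous up to $r=0$ and initially positive. By
\eqref{eq:contact} its first zero cannot lie in $(0,r_1]$. Suppose it lies at
$r=0$. Since $\nabla U$ is H\"older continuous with exponent $3/4$, at that
time
\[
y-f/r=O(r^{3/4})-\tfrac B2(r/r_1)^\varepsilon .
\]
This is negative for small $r>0$, because $\varepsilon\le1/3$, and we have a
contradiction. Thus $u\ge-Br$ on $[0,r_1]$. For $r\ge r_1$ the claim follows
from Lemma~\ref{lem:powers}.
\end{proof}

Together, the last two lemmas give
\begin{equation}\label{eq:ubeta}
|u|\le Cr^\beta .
\end{equation}

\subsection{The flow map and the gradient of the depth}

\begin{lemma}\label{lem:core}
Along every trajectory,
\begin{equation}\label{eq:core}
r\asymp\xi,\qquad |q|\le Cr^\beta\bigl(1+|Z_0(\xi)|\bigr),\qquad \rho\le C .
\end{equation}
Moreover $\rho\ge c$ for $\xi\le\xi_1$, and $T_*=\infty$.
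\end{lemma}

\begin{proof}
Lemma~\ref{lem:linear} gives $r\ge c\xi$. By \eqref{eq:ubeta},
$r^{1-\beta}\le\xi^{1-\beta}+C$, so $r\le C\xi$ for $\xi\ge\xi_1$. The
particles with $\xi_1\le\xi\le2\xi_1$ carry a fixed positive mass and stay in
a bounded disk. Hence \eqref{eq:mono} gives $\rho\ge c$ for $\xi\le\xi_1$.
For these labels $r^2\le Cm\le C\xi^2$. This proves $r\asymp\xi$.

Write $y_-=\max\{-y,0\}$. Since $y=\Dt\log r$ and $y_-\le C$,
\begin{equation}\label{eq:TV}
\int_0^t|y|\dd t'=\log\frac r\xi+2\int_0^ty_-\dd t'\le C
\end{equation}
along each trajectory. By \eqref{eq:Z} and \eqref{eq:ubeta},
\[
\Dt Z+\rho Z\ge-C\rho-C|y|-C .
\]
An integrating factor and \eqref{eq:TV} give $Z\ge-|Z_0|-C$. Together with
$Z\le C$ and \eqref{eq:ubeta}, this proves the estimate for
$q=r^\beta Z-u$.

For $\xi\ge\xi_1$ we have $r\ge c$, so $\rho\le C$ by
Lemma~\ref{lem:weighted}. For $\xi\le\xi_1$ the function $Z_0$ is bounded,
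hence so is $q$. Integrating $q$ from the circle $\xi=\xi_1$ gives
$\rho\le C$ there too.

At the boundary, \eqref{eq:bc} gives
\begin{equation}\label{eq:edge}
\Dt\log\rho=-\rho/2-(1-\beta)y ,
\end{equation}
and the right side is bounded. For fixed $L$, all quantities in the
continuation criterion of Proposition~\ref{prop:local} are now bounded up to
time $T$. Since $T$ is arbitrary, $T_*=\infty$.
\end{proof}

\section{The moving shoreline}\label{sec:shore}

In this section $R_0<\infty$ and $L=R_0-\delta$. Put
\[
\mu=\int_\xi^{R_0}\rho_0s\dd s,\qquad \mu_L=M_L-m\le\mu,\qquad
\sigma=\frac k{k+1}\in[0,1).
\]
By \eqref{eq:dataS}, for $\xi\ge\xi_1$,
\begin{equation}\label{eq:scales}
\mu^\sigma\asymp\rho_0,\qquad \mu^{1-\sigma}\asymp d .
\end{equation}
By \eqref{eq:dataS}, \eqref{eq:ubeta} and \eqref{eq:core}, on the whole disk,
\begin{equation}\label{eq:qd}
R\le C,\qquad |u|\le C,\qquad |q|\le C/d .
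\end{equation}

\subsection{Two-sided bounds for the depth}

\begin{lemma}\label{lem:depth}
Along every trajectory $\rho\asymp\rho_0$ and $r_\xi\asymp1$.
\end{lemma}

\begin{proof}
By \eqref{eq:mass} and $r\asymp\xi$, the two statements are equivalent. For
$\xi\le\xi_1$ they follow from Lemma~\ref{lem:core}. Let $\xi\ge\xi_1$, so
that $r\asymp1$ and $V\asymp\rho$. From \eqref{eq:mono} and $\rho\le C$,
\begin{equation}\label{eq:muV}
\mu_L\le CV,\qquad 0\le Q\le CV .
\end{equation}
The definition of $H$ and \eqref{eq:H} give
\[
|H-V|\le C\mu_L,\qquad |H_t+Q|\le C\mu_L .
\]
Since $\mu_L$ is constant along trajectories, $V\le V_0+C\mu_L\le CV_0$. In
the other direction $H_t\ge-CH-C\mu_L$, so $V\ge cV_0-C\mu_L$. The first
inequality in \eqref{eq:muV} now gives $V\ge cV_0$.
\end{proof}

\subsection{The velocity gradient}

We first show that
\begin{equation}\label{eq:rough}
|\nabla U|\le C/d\qquad\text{at particles with }d\ge4\delta .
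\end{equation}
Take a backward parabolic cylinder of radius $\lambda=c_1d$ at such a
particle. Since $|u|\le C$ and $r_\xi\asymp1$, for small fixed $c_1$ all its
points with $t\ge0$ have labels within $d/4$ of $\xi$. There \eqref{eq:U} and
\eqref{eq:qd} give $|U_t-\Delta U|\le Cd^{-1}(1+|\nabla U|)$. Rescaling by
$\lambda$ and applying \eqref{eq:grad} proves \eqref{eq:rough}.

\begin{lemma}\label{lem:lip}
For all sufficiently small $\delta$, we have $|\nabla U|\le C$ on the whole
disk.
\end{lemma}

\begin{proof}
We work in the layer $\delta\le d\le d_*$, where $d_*\le\min\{1,R_0/2\}$ will
be fixed below and $\delta\le d_*/4$. The constants in this proof do not
depend on $d_*$. In the layer $r\asymp1$ and $|u|\le C$, so it suffices to
bound $e=u_r+\beta y$. Define the weighted stress
\[
\Sigma=Ve-Q .
\]
It is continuous on the closed layer and vanishes at $r=R$, by \eqref{eq:bc}.

\emph{The equation for $\Sigma$.}
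In the mass coordinate,
\[
Ve=V^2(r^\beta u)_m,\qquad V_t=-Ve,\qquad
u_t=r^\beta\Sigma_m-h'-(1-\beta^2)u/r^2 .
\]
The last identity is \eqref{eq:radial}, with $Q_m=r^{-\beta}\rho_r$.
Differentiating the first identity in time gives
\begin{equation}\label{eq:Sigma}
\Sigma_t=V^2(r^{2\beta}\Sigma_m)_m+\mathcal R,
\end{equation}
where
\[
\mathcal R=-2Ve^2-Q_t+Vr^{-\beta}\partial_r
\bigl(\beta r^{\beta-1}u^2-r^\beta h'-(1-\beta^2)r^{\beta-2}u\bigr).
\]
Let $E(t)$ be the maximum of $|e|$ over the layer. We have
\[
Q=\tfrac12V^2r^{\beta-1}+\tfrac{1-\beta}2\int_m^{M_L}Vr^{-2}\dd m ,
\]
so $|Q_t|\le C(V+\mu_L)(1+E)$. By \eqref{eq:muV} and Lemma~\ref{lem:depth},
\begin{equation}\label{eq:R}
|\mathcal R|\le C\rho_0(1+E)^2 .
\end{equation}

\emph{The barrier.}
Let $\mu_*$ be the value of $\mu$ at $d=d_*$, and set
\[
\varphi=\mu^\sigma\bigl(2-(\mu/\mu_*)^2\bigr).
\]
This function is constant along trajectories, and
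$\varphi\asymp\rho_0\asymp V$ by \eqref{eq:scales}. With primes denoting
derivatives in $\mu$,
\[
\varphi'\ge-3\mu^\sigma/\mu_*,\qquad
\varphi''=-2\sigma(1-\sigma)\mu^{\sigma-2}-(\sigma+1)(\sigma+2)\mu^\sigma/\mu_*^2 .
\]
Use the first term of $\varphi''$ if $\sigma>0$, and the second if
$\sigma=0$. In both cases \eqref{eq:scales} gives
$V^2\varphi''\le-c\varphi/d_*^2$. Also $-V\varphi'\le C\varphi/d_*$. Since
$\mu_m=-1$ and $r_m=r^{-\beta}/V$, for small $d_*$ we obtain
\begin{equation}\label{eq:barrier}
V^2(r^{2\beta}\varphi_m)_m=V^2r^{2\beta}\varphi''-2\beta Vr^{\beta-1}\varphi'
\le-c_2\varphi/d_*^2 .
\end{equation}

\emph{Comparison.}
By \eqref{eq:muV},
\[
|\Sigma|\le C\varphi(1+|e|),\qquad |e|\le C(1+|\Sigma|/\varphi).
\]
By \eqref{eq:rough} and the Lipschitz bound on the data, there is
$\Lambda_0\ge1$, independent of $d_*$, such that $|\Sigma|<\Lambda\varphi$ at
$t=0$ and on the circle $d=d_*$, where $\Lambda=\Lambda_0/d_*$. The same
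inequality holds at $r=R$.

Suppose that $|\Sigma|=\Lambda\varphi$ for the first time at an interior
point of the layer. At that time $E\le C\Lambda$. Let $\pm$ be the sign of
$\Sigma$ at the point. Then \eqref{eq:Sigma}, \eqref{eq:R} and
\eqref{eq:barrier} give
\[
0\le\pm\Sigma_t\le-c_2\Lambda\varphi/d_*^2+C\Lambda^2\varphi
=\frac{\Lambda\varphi}{d_*^2}\,(C\Lambda_0d_*-c_2).
\]
Fix $d_*$ so small that the right side is negative. There is then no contact,
and $|e|\le C\Lambda$ in the layer. Outside the layer we use
\eqref{eq:rough}.
\end{proof}

\subsection{Existence in Theorem~\ref{thm:shore}}

By \eqref{eq:qd} and Lemmas~\ref{lem:depth}, \ref{lem:lip}
and~\ref{lem:smooth}, all derivatives of the approximate solutions are
bounded on compact sets of times and labels $\xi<R_0$, uniformly as
$\delta\to0$. A diagonal subsequence converges with all derivatives on these
sets. The limit solves \eqref{eq:system} in the wet region and satisfies
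$|U|+|\nabla U|\le C$, $r_\xi\asymp1$ and $\rho\asymp\rho_0$.

The function $u(t,r(t,\xi))$ is continuous for $\xi<R_0$ and uniformly
Lipschitz in $\xi$. It therefore extends continuously to $\xi=R_0$. Since
$R(t)-r(t,\xi)\asymp d(\xi)$, we obtain \eqref{eq:mainS}.

Each approximate solution satisfies \eqref{eq:weak} with its own data,
because of \eqref{eq:bc}. In the variables $(t,\xi)$ the integrands are
uniformly bounded and converge pointwise. Hence the limit satisfies
\eqref{eq:weak}. Uniqueness is proved in Appendix~\ref{app:unique}.
\qed

\section{The Cauchy problem with vacuum at infinity}\label{sec:plane}

Let $R_0=\infty$. By Lemma~\ref{lem:core} and \eqref{eq:ubeta}, $u$ and $q$
are bounded for $\xi\le\xi_1$, while $|y|+\rho\le C$ for $\xi\ge\xi_1$. Let
$N_u(t)$ and $N_w(t)$ be the maxima of $|u|$ and $|w|$ over
$\xi_1\le\xi\le L$. They are bounded at $t=0$, and \eqref{eq:W} gives
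\[
|\Dt w|\le C(1+N_u+N_w).
\]
At an interior positive maximum or negative minimum of $u$,
\eqref{eq:radial} gives the same upper bound for $\Dt|u|$.

It remains to examine the boundary $r=R$, where $u_r=\rho/2-\beta u/R$. A
negative minimum there would have $u_r>0$, which is impossible. A positive
maximum there has $u_r\ge0$, and hence $u\le R\rho/(2\beta)$. This is bounded:
\eqref{eq:edge} and \eqref{eq:tail} give $\rho(t,R)\le C\rho_0(L)\le C/L$,
while $R\le CL$. Gronwall's inequality now yields
\[
|u|+|q|\le C
\]
on the whole disk, uniformly in $L$.

Since $R(t)\ge cL$, \eqref{eq:U} and \eqref{eq:grad} give $|\nabla U|\le C$
for $|x|\le cL-1$. For each fixed set of bounded labels and large $L$, the
continuity equation then gives $\rho\asymp\rho_0$ along trajectories. By
Lemma~\ref{lem:smooth}, a subsequence converges locally with all derivatives
as $L\to\infty$. The limit is a smooth solution on $[0,\infty)\times\R^2$
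satisfying \eqref{eq:mainF}. Together with Appendix~\ref{app:unique}, this
proves Theorem~\ref{thm:plane}.
\qed

\appendix
\section{Local existence and uniqueness}\label{app}

\subsection{Proof of Proposition~\ref{prop:local}}

Put $x=R(t)\zeta$, $|\zeta|\le1$, and let $p=16$. Let $\mathcal B$ be the set
of radial fields $\widetilde U\in C([0,\tau];C^1(\overline B_1))$ that equal
$U_0$ at $t=0$ and stay within distance one of $U_0$ in $C^1$.

Given $\widetilde U\in\mathcal B$, define $R$ by $R'=\widetilde u(t,1)$. Along
the flow of $\widetilde U$, solve the continuity equation for $\log\rho$ and
then \eqref{eq:W} for $W$, with $\widetilde U$ in place of $U$. These are
linear ordinary differential equations. For small $\tau$, the quantities
$R^{\pm1}$, $\log\rho$ and $W$ are continuous and bounded in terms of the
data. Let $U$ solve
\[
U_t-R^{-2}\Delta_\zeta U=\frac{R'}R\,\zeta\cdot\nabla_\zeta\widetilde U+\widetilde F,
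\qquad
\partial_nU+\beta U=\tfrac12R\rho\,\zeta\quad\text{on }|\zeta|=1,
\qquad U(0)=U_0 ,
\]
where $\widetilde F$ is the right side of \eqref{eq:U} evaluated at
$(\widetilde U,\rho,W)$.

A change of time removes the factor $R^{-2}$. The source is bounded. The
boundary datum is Lipschitz in time and compatible with $U_0$. The $L^p$
theory for the heat equation with a Robin condition~\cite{DHP,LSU} bounds $U$
in $W^{2,1}_p$, independently of $\tau\le1$ and $\widetilde U$. The solution
is radial by uniqueness for the linear problem. The parabolic Sobolev
embedding gives $\|U(t)-U_0\|_{C^1}\le C\tau^{3/8}$ and compactness in
$C([0,\tau];C^1)$. For small $\tau$, the map $\widetilde U\mapsto U$ is thus a
continuous compact map of $\mathcal B$ into itself. Schauder's theorem gives
a fixed point.

At the fixed point, subtracting \eqref{eq:U} from \eqref{eq:W} shows that
$G=W-U$ satisfies
\[
\Dt G+u_rG=-\nabla\diver U .
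\]
The field $\nabla\log\rho\in L^\infty_tL^p_x$ satisfies the same linear
equation with the same initial value. Hence $W-U=\nabla\log\rho$, and we have
a solution of \eqref{eq:radial}, \eqref{eq:bc}.

The time $\tau$ depends only on bounds for $R^{\pm1}$,
$\|\log\rho\|_{W^{1,\infty}}$ and $\|U\|_{W^{2-2/p,p}}$ at the starting time.
Suppose that the quantity in Proposition~\ref{prop:local} stays bounded up to
$T_*<\infty$. Then \eqref{eq:U} is a linear system for $U$ with bounded
lower-order coefficients, and the boundary datum is Lipschitz by
\eqref{eq:edge}. The $L^p$ estimate bounds $\|U(t)\|_{W^{2-2/p,p}}$ up to
$T_*$. Restarting near $T_*$ extends the solution.
\qed

\subsection{Uniqueness of Lipschitz solutions}\label{app:unique}

For a function $\phi(\xi)$ write $\widehat\phi=(\phi_\xi,\phi/\xi)$. Let
$\|\cdot\|$ be the norm of $L^2(\dd m)$, where $\dd m=\rho_0\xi\dd\xi$. Let
$\mathcal V$ be the completion, in the norm $\|\phi\|+\|\widehat\phi\|$, of
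the Lipschitz functions that vanish at $\xi=0$ and have bounded support. They
need not vanish at a finite $R_0$. Since the total mass is finite,
$\mathcal V$ contains every bounded Lipschitz function vanishing at $0$.

Consider a Lipschitz solution, and put $v=r_t$. Then $\widehat v$ is bounded,
$\widehat r_t=\widehat v$, and $\widehat r=(p_1,p_2)$ stays in a compact
subset of $(0,\infty)^2$. By approximation, \eqref{eq:weak} holds for
Lipschitz radial test fields. In the variable $\xi$ it becomes
\[
\langle v_t,\phi\rangle+\int\mathcal A(\widehat r)\,\widehat v\cdot\widehat\phi\dd m
=\int\bigl(\rho_0\,\mathcal G(\widehat r)\cdot\widehat\phi-h'(r)\phi\bigr)\dd m,
\qquad\phi\in\mathcal V,
\]
where
\[
\mathcal A=\begin{pmatrix}p_1^{-2}&\beta(p_1p_2)^{-1}\\
\beta(p_1p_2)^{-1}&p_2^{-2}\end{pmatrix},\qquad
\mathcal G=\frac1{2p_1p_2}\bigl(p_1^{-1},p_2^{-1}\bigr).
\]
In particular $v\in L^2(0,T;\mathcal V)$ and $v_t\in L^2(0,T;\mathcal V')$. On
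the range of $\widehat r$, both $\mathcal A$ and $\mathcal G$ are Lipschitz,
and $\mathcal A$ is uniformly positive because $\beta<1$.

Let $X$ and $Y=X_t$ be the differences of $r$ and of $v$ for two solutions
with the same data. Testing the difference of the equations with $Y$ gives
\[
\frac{\dd}{\dd t}\|Y\|^2+c\|\widehat Y\|^2
\le C\|\widehat X\|\,\|\widehat Y\|+C\|X\|\,\|Y\| .
\]
Since $\widehat X_t=\widehat Y$, the quantity
$\mathcal E=\|X\|^2+\|\widehat X\|^2+\|Y\|^2$ satisfies
$\mathcal E'\le C\mathcal E$. It vanishes initially, so the two flows
coincide. The depths coincide by \eqref{eq:mass}.
\qed

\end{document}
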